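\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calV}{\mathcal V}
\newcommand{\calF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Measuring the Dry Martinis]{Measuring the Dry Martinis of the\\ unitary almost Mathieu operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

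\begin{document}

\begin{abstract}
We determine the largest and the smallest exponential decay rate of the spectral gaps of the unitary almost Mathieu operator, for every irrational frequency and all non-critical couplings in $(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

In 1981 Kac offered ten Martinis for a proof that the almost Mathieu operator (AMO)
\[
(H\psi)(n)=\psi(n+1)+\psi(n-1)+2\lambda\cos2\pi(\theta+n\Phi)\,\psi(n)
\]
has all its gaps. Simon \cite{Simon82} made two problems of this: to show that the spectrum is a Cantor set and, in the ``dry'' version, that every permitted label belongs to an open gap. Avila--Jitomirskaya solved the first \cite{AJ09}. The second was solved for $\lambda\neq1$ by Avila--You--Zhou \cite{AYZ}, after work on Diophantine frequencies in \cite{Puig,AJ10}, and recently for $\lambda=1$ by Borgnia--Faust \cite{BF}.

One then wants to know how wide the gaps are. For the non-critical AMO with Diophantine frequency, Leguil--You--Zhao--Zhou \cite{LYZZ} proved upper and lower bounds that are exponential in the label, and Ge--You--Zhou \cite{GYZ} identified the rate as $|\log\lambda|$. For frequencies with exponentially good rational approximations there are upper bounds at small coupling \cite{LS}, but we know of no exact rates.

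The unitary almost Mathieu operator (UAMO) is a quasi-periodic quantum walk with two couplings, introduced in \cite{CFO}. Cedzich--Li \cite{CL} proved that its gaps are open for Diophantine frequencies and unequal couplings. Borgnia--Faust--Li \cite{BFL} then settled the dry problem for all irrational frequencies: all gaps are open if both couplings are less than one, while exactly those with odd label are open if a coupling equals one. These theorems say nothing about how the length of a gap depends on its label.

Here we determine this dependence on the exponential scale, in the non-critical regime and with no arithmetic hypothesis. A single decay rate exists only when the frequency has no exponentially good approximations. In general the rates fluctuate between two explicit values, and both values change form at the same threshold.

\section{The model and results}

For $\lambda\in(0,1]$ put $\lambda'=\sqrt{1-\lambda^2}$. Define a shift on $\ell^2(\bbZ,\bbC^2)$ and a coin by
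\[
(S_\lambda u)^\pm_n=\lambda u^\pm_{n\mp1}\mp\lambda'u^\mp_n,\qquad
Q_\lambda(\theta)=\begin{bmatrix}\lambda\cos2\pi\theta+i\lambda'&-\lambda\sin2\pi\theta\\ \lambda\sin2\pi\theta&\lambda\cos2\pi\theta-i\lambda'\end{bmatrix}.
\]
The UAMO is $W_{\lambda_1,\lambda_2,\Phi,\theta}=S_{\lambda_1}Q$, where $(Qu)_n=Q_{\lambda_2}(\theta+n\Phi)u_n$. We always take $\Phi$ irrational, so the spectrum $\Sigma$ does not depend on $\theta$.

Let $\rho(t)$ be the rotation number of the two-step Szeg\H{o} cocycle at $z=e^{it}$, that is, the integrated density of states. It is continuous and nondecreasing, its points of increase form $\Sigma$, and it is symmetric in $\lambda_1,\lambda_2$; see \cite[Section 4]{CL} and \cite{BFL}. For $k\in\bbZ$, the set where $2\rho\equiv k\Phi \pmod 1$ consists of two antipodal closed arcs $\pm G_k$. These are the gaps with label $k$, and we write $w_k\geq0$ for their length.

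Write $\lambda_j=1/\cosh a_j$ with $a_j\geq0$, let $q<q^+$ run through the consecutive continued fraction denominators of $\Phi$, and set
\[
h=|a_1-a_2|=\left|\log\frac{\lambda_1(1+\lambda_2')}{\lambda_2(1+\lambda_1')}\right|,\qquad
\beta=\limsup_{q\to\infty}\frac{\log q^+}{q}\in[0,\infty].
\]

\begin{theorem}\label{thm:main}
Let $\Phi$ be irrational and $0<\lambda_1,\lambda_2<1$ with $\lambda_1\neq\lambda_2$. Then
\begin{equation}\label{eq:main}
\limsup_{|k|\to\infty}\frac{-\log w_k}{|k|}=\max\{h,2\beta\},\qquad
\liminf_{|k|\to\infty}\frac{-\log w_k}{|k|}=\max\{h-2\beta,0\}.
\end{equation}
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The limit exists if and only if $\beta=0$. In particular, $w_k=e^{-(h+o(1))|k|}$ for the Diophantine frequencies of \cite{CL}.
\item The proof does not use that the gaps are open. Combined with \cite{BFL}, which takes care of finitely many labels, it gives $w_k\geq c_\eps e^{-(\max\{h,2\beta\}+\eps)|k|}$ for all $k$ when $\beta<\infty$.
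\item If $q^+$ is about $e^{\beta q}$, the rate $h$ occurs near $k=q/4$. For $2\beta>h$, the rate $2\beta$ is approached just above $k=q/2$. The smallest rate is approached along large multiples of $q$.
\end{enumerate}
\end{remark}

We also obtain results for the remaining couplings.

\begin{theorem}\label{thm:rim}
Let $\beta=0$ and let exactly one of $\lambda_1,\lambda_2\in(0,1]$ equal $1$. Then $w_k=e^{-(h+o(1))|k|}$ as $|k|\to\infty$ through odd integers.
\end{theorem}

The \emph{height} $H_k$ is the maximum on $G_k$ of the Green function of $\bbC\setminus\Sigma$ with pole at infinity. Up to normalization, it is the excess of the Lyapunov exponent over its value on $\Sigma$.

\begin{theorem}\label{thm:crit}
Let $\lambda_1=\lambda_2\in(0,1]$.
\begin{enumerate}
\item[(a)] The second formula in \eqref{eq:main} holds for every irrational $\Phi$.
\item[(b)] If $\lambda_1<1$ and $\beta<\infty$, then $H_k\geq e^{-(2\beta+o(1))|k|}$. If $\lambda_1=1$ and $\beta=0$, the same holds for odd $k$.
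\end{enumerate}
\end{theorem}

We do not prove the first formula in \eqref{eq:main} on the critical line: part (b) bounds heights, not lengths. We also make no claim about Theorem \ref{thm:rim} for $\beta>0$.

The proof of Theorem \ref{thm:main} compares each gap with a gap of a periodic Dirac operator. The reduction uses Jitomirskaya's interpolation argument \cite{Jit} (see \cite{Yang} for the UAMO), the quantitative duality of \cite{AJ10}, and the normal form and embedding ideas of \cite{HY,YZ}. The lower bounds rest on a quantitative version of the Wronskian argument of Ince and Puig \cite{Ince,Puig}; other such versions appear in \cite{AYZ,GYZ,BFL}. The semiclassical picture near a rational frequency goes back to \cite{HS}.

\section{Preliminaries}

Until Section \ref{sec:crit} we assume $\lambda_1>\lambda_2$, so that $h=a_2-a_1>0$. Put $e(\theta)=e^{2\pi i\theta}$. For a sequence, or for the Fourier coefficients of a periodic or antiperiodic function, let
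\[
\|F\|_r=\sum_j|F_j|e^{r|j|},\qquad \|F\|_{-r}=\sup_j|F_j|e^{-r|j|}\qquad(r>0).
\]
Then $\|FV\|_{\pm r}\leq\|F\|_r\|V\|_{\pm r}$. For a function or sequence, $\|\cdot\|$ without subscript is the $L^2$ or $\ell^2$ norm.

\subsection{Transfer matrices and duality}

Let $J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$, $\sigma=\diag(1,-1)$, $R_t=e^{tJ}$ and $\Lambda=\diag(e^{-a_1},e^{a_1})$. Set
\[
b=\lambda_2\sin2\pi\theta,\quad \varrho=\lambda_2\cos2\pi\theta-i\lambda_2',\quad p=|\varrho|,\quad T=\Lambda(R_t-b\sigma),\quad A_t=T/p.
\]
Then $(\Phi,A_t)$ is the $\SL(2,\bbR)$ form of the two-step Szeg\H{o} cocycle \cite[Section 2.1]{BFL}. It is monotone in $t$, because $J^{-1}A_t^{-1}\partial_tA_t=p^{-2}(1-b\sigma R_t)$ is positive definite. With $p_0=\lambda_2e^{a_2}/2$,
\[
i\varrho=p_0\big(1+ie^{-a_2}e(\theta)\big)\big(1+ie^{-a_2}e(-\theta)\big).
\]
Hence $\varrho=-ipe^{i\varphi}$, where $\varphi$ and $\log(p/p_0)$ are real, have mean zero, and have Fourier coefficients $O(e^{-a_2|j|})$. In particular $\|A_t\|_r$ is bounded for each $r<h$.

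Given a sequence $u$, put $v=Qu$, $E=(W-z)u$, $C_0=\frac1{\sqrt2}\left[\begin{smallmatrix}1&1\\-i&i\end{smallmatrix}\right]$, and
\[
Y_n=C_0(v_n^-,zu_n^+)^\top,\qquad Y_n'=C_0(zu_n^-,v_n^+)^\top.
\]
The definition of $Q$ gives $\varrho_nY_n'=(R_t-b_n\sigma)Y_n$ and $\overline{\varrho_n}Y_n=(R_{-t}+b_n\sigma)Y_n'$, where the index $n$ means evaluation at $\theta+n\Phi$. The definition of $S_{\lambda_1}$ shows that $Y_{n+1}-\Lambda Y_n'$ is a constant invertible linear function of $(E^+_{n+1},E^-_n)$. Up to errors $O(|E_n|+|E_{n+1}|)$, therefore,
\begin{equation}\label{eq:transfer}
\varrho_nY_{n+1}=T_nY_n,\qquad \overline{\varrho_n}\,Y_n=(\adj T_n)Y_{n+1}.
\end{equation}
The form $\mathfrak j(Y)=\Im(Y^1\overline{Y^2})$ is preserved by $\Lambda$, and $\mathfrak j(Y_n)=\mathfrak j(Y_n')$ since $Q$ is unitary. These identities hold for all couplings, even where $\varrho_n=0$.

The dual walk is $W^\sharp_\xi=W_{\lambda_2,\lambda_1,-\Phi,-\xi}$. Its spectrum is $\Sigma$. We use the duality of \cite{CFO} in the following form; compare \cite[Section 2.4]{BFL}.

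\begin{lemma}\label{lem:dual}
There is a linear bijection $V\mapsto u$ from $L^2(\bbT,\bbC^2)$ to $\ell^2(\bbZ,\bbC^2)$ such that, for each $r<h$, the norms $\|\cdot\|$ and $\|\cdot\|_{\pm r}$ of $V$ and $u$ are comparable. So are the norms $\|\cdot\|$ and $\|\cdot\|_r$ of
\[
\varrho\,e(\xi)V(\cdot+\Phi)-TV\qquad\text{and}\qquad(W^\sharp_\xi-z)u.
\]
\end{lemma}

\begin{proof}
Write $V=C_0((Q_{\lambda_2}f)^-,zf^+)^\top$. This is multiplication by an analytic matrix with determinant proportional to $\varrho$. Let $\mathcal W$ be the operator on $f$ induced by the action of $W$ on the sequences $e(n\xi)f(\theta+n\Phi)$. By the discussion above, the first residual is comparable to $(\mathcal W-z)f$.

Put $I=i\sigma$. Then $\mathcal W$ is multiplication by $\lambda_2e^{2\pi\theta J}+\lambda_2'I$, followed by the Fourier multiplier $\lambda_1e^{-2\pi(\xi+j\Phi)I}+\lambda_1'J$. Conjugation by the unitary $(I+J)/\sqrt2$ exchanges $I$ and $J$. On the Fourier side it turns the first factor into $S_{\lambda_2}$ and the second into $Q_{\lambda_1}(-\xi-j\Phi)$. So $u=2^{-1/2}S_{\lambda_2}(I+J)\hat f$ has the stated properties.
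\end{proof}

Let $T^\sharp_j,\varrho^\sharp_j$ be the coefficients of \eqref{eq:transfer} for $W^\sharp_\xi$, both divided by $\lambda_1e^{a_1}/2$, so that $\log|\varrho^\sharp|$ has mean zero. Write $T^\sharp_{[a,b)}=T^\sharp_{b-1}\cdots T^\sharp_a$. By \cite[Theorem 2.9 and its corollary]{CFO}, the Lyapunov exponent on $\Sigma$ is $0$ for $W$ and $h$ for $W^\sharp$. Subadditivity, unique ergodicity and compactness give, uniformly in $\xi$ and $z\in\Sigma$,
\begin{equation}\label{eq:growth}
\|T^\sharp_{[a,b)}\|\leq C_\eps e^{(h+\eps)(b-a)},\qquad \prod_{a\leq j<b}|\varrho_j^\sharp|\leq C_\eps e^{\eps(b-a)}.
\end{equation}

\subsection{Rotation numbers and Dirac operators}\label{sec:dirac}

If $B(\theta)\in\SL(2,\bbR)$ is homotopic to $R_{\pi d\theta}$, we say that $B$ has degree $d$. Conjugation by $B$ lowers twice the rotation number by $d\Phi$ modulo $1$. Rotation numbers are monotone in the lifted projective action, which gives the following comparison.

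\begin{lemma}\label{lem:compare}
Let $F^1_\eta,F^2_\eta$, $\eta\in\bbR$, be the lifted actions of two families of cocycles, with $K^{-1}\leq\partial_\eta F^i_\eta\leq K$ and $|F^1_0-F^2_0|\leq\eps$. Let $I_i$ be the interval on which $F^i_\eta$ has the rotation number of $F^1_0$. Then $I_2$ contains a point $\eta_0$ with $|\eta_0|\leq K\eps$, and $|I_i|\leq K^2|I_j|+4K^3\eps$.
\end{lemma}

\begin{proof}
We have $F^2_{-K\eps}\leq F_0^1\leq F^2_{K\eps}$, which gives $\eta_0$. Then $|F^2_{\eta_0}-F^1_0|\leq 2K^2\eps$, so $F^1_{K^2\eta+2K^3\eps}\geq F^2_{\eta_0+\eta}$ for $\eta\geq0$. Argue likewise for $\eta\leq 0$, and with the families exchanged.
\end{proof}

In the coordinates $f=\Psi^1+i\Psi^2$, $g=\Psi^1-i\Psi^2$, a matrix $X\in\mathrm{sl}(2,\bbR)$ takes the form $\left[\begin{smallmatrix}i\tau&\zeta\\ \bar\zeta&-i\tau\end{smallmatrix}\right]$, and $\det X=\tau^2-|\zeta|^2$. Let $X(x)$ be smooth and $2\pi$-periodic, with Fourier coefficients $X_l,\tau_l,\zeta_l$, and let $\delta>0$. The angle $\omega$ of a real solution of $\delta\Psi'=(X+\eta J)\Psi$ obeys
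\begin{equation}\label{eq:angle}
\delta\omega'=\tau+\eta+\Im(\zeta e^{-2i\omega}).
\end{equation}

By Floquet theory \cite{Weid}, for $m\in\bbZ$ the mean of $\omega'$ equals $m/2$ exactly when $\eta$ lies in a compact interval $[\eta^-,\eta^+]$. The endpoints are eigenvalues of the self-adjoint operator $\mathcal D=J^{-1}(\delta\partial_x-X)$ with $\Psi(x+2\pi)=(-1)^m\Psi(x)$, and the eigenvalue is double if $\eta^-=\eta^+$. We call $\gamma=\eta^+-\eta^-$ the $m$th gap of $X$. We denote by $\calV_0$ the two-dimensional complex span of the eigenfunctions.

We will always have $0\in[\eta^-,\eta^+]$. Then
\begin{equation}\label{eq:easy}
|\tau_0-m\delta/2|\leq\sup|\zeta|,\qquad\gamma\leq2\sup|\zeta|,\qquad \|\delta\Psi'-X\Psi\|\leq\gamma\|\Psi\|\quad(\Psi\in\calV_0).
\end{equation}
By comparison in \eqref{eq:angle}, conjugating $X$ by a constant $P\in\SL(2,\bbR)$ changes $\gamma$ by a factor of at most $\|P\|^2$.

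\subsection{Good scales}

Call a sequence of integers $n\to\infty$ \emph{good} if the consecutive denominators $q<n\leq q^+$ satisfy $\log(q^+/n)=o(q)$. Sequences of denominators are good, and all sequences are good if $\beta=0$.

\begin{lemma}\label{lem:good}
Along a good sequence the following hold.
\begin{enumerate}
\item[(a)] $\|j\Phi\|_\bbT\geq e^{-o(n)}$ for $0<|j|<n$.
\item[(b)] $\sum_{0<|j|<n}e^{-c|j|}/\|j\Phi\|_\bbT=o(n)$ for each $c>0$.
\item[(c)] The sum of $\log|2\sin\pi(y+j\Phi)|$ over at most $n$ consecutive integers $j$, with its smallest term omitted, is $o(n)$, uniformly in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|j\Phi\|_\bbT\geq1/(2q)$ for $0<|j|<q$, and $\|j\Phi\|_\bbT\geq1/(2q^+)$ for $0<|j|<n$. This gives (a). For (b), split the sum at a large constant and at $q$.

For (c), unique ergodicity handles the function $\log\max\{|2\sin\pi y|,\eps\}$, whose mean is $O(\eps)$. It remains to treat the points within $\eps$ of $\bbZ$. Cut the range into at most $L=\lceil n/q\rceil$ blocks of length at most $q$. Within a block the points are $1/(2q)$-separated, so all but the closest one contribute $O(q\eps\log\eps)$. The closest points of the blocks are $1/(2q^+)$-separated, so all but one of them contribute $O(L\log(4eq^+/L))=o(n)$. Let $\eps\to0$.
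\end{proof}

\section{Proofs}

Asymptotic statements refer to sequences, and we pass to subsequences freely. We write $a\lesssim b$ for $a\leq e^{o(n)}b$, where $n$ is the current scale, and $a\approx b$ if both $a\lesssim b$ and $b\lesssim a$. The constants $c,C>0$ may change from line to line.

\subsection{Almost reducibility at good scales}

\begin{lemma}\label{lem:bloch}
Let $r<h$. There are $c,C$ such that the following holds for every small $\eps>0$, all large $n$ in a good sequence, and all $e^{it}\in\Sigma$. There exist $N\in[\eps^2n/10,\eps n]$, $\xi\in\bbR$ and $U:\bbT\to\bbC^2$ with
\[
\|U\|\geq c,\qquad\|U\|_r\leq e^{C\eps N},\qquad\|A_tU-e(\xi)U(\cdot+\Phi)\|_r\leq e^{-cN}.
\]
\end{lemma}

\begin{proof}
For some $\xi$ there is a solution of $W_\xi^\sharp u=zu$ with $|Y_j|\leq1$ and $|Y_0|\geq c$. To see this, take polynomially bounded solutions at nearby points of $\Sigma$, recenter them at a maximum of $|u_j|e^{-\eps'|j|}$, and pass to a limit as $\eps'\to0$.

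For $a\leq j\leq b\leq a+n$, insert the orthogonal projections onto $Y_j$ and $Y_j^\perp$ between $T^\sharp_{[j,b)}$ and $T^\sharp_{[a,j)}$. By \eqref{eq:transfer} and \eqref{eq:growth},
\begin{equation}\label{eq:poisson}
\|T^\sharp_{[a,b)}\|\,|Y_j|\lesssim e^{h(j-a)}|Y_b|+e^{h(b-j)}|Y_a|.
\end{equation}

Let $n_0$ minimize $\|2\xi+\frac12+i\Phi\|_\bbT$ over $|i|\leq n/3$. All other values are $\gtrsim1$ by Lemma \ref{lem:good}(a). Take $N=\eps n$ if $|n_0|\leq\eps^2n$, and $N=\eps^2n/10$ otherwise. Let $\ell$ be the largest odd integer below $\eps N$, and let $I_i$ be the window of $\ell$ sites centered at $i$.

Both factors of $T^\sharp$ are invariant under $M\mapsto\sigma M^\top\sigma$, so reversing the order of a product preserves its trace. Hence $\tr T^\sharp_{I_i}$ is a fixed polynomial in $y_i=\cos2\pi(\xi+\frac14+i\Phi)$. It has degree $\ell$, and its leading coefficient has modulus $(1+o(1))(2e^h)^\ell$.

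Fix $j$ with $3\eps N\leq|j|\leq3N$. Choose $\ell+1$ centers forming two intervals, one in $[j-\ell/3-1,j+\ell/3+1]$ and one in $[0,\ell/3]$ or $[-\ell/3,0]$, on the side of $0$ away from $n_0$. No two distinct centers add up to $n_0$. Since
\[
2|y_i-y_{i'}|=|2\sin\pi(i-i')\Phi|\;|2\sin\pi(2\xi+\tfrac12+(i+i')\Phi)|,
\]
Lemma \ref{lem:good} gives $\prod_{i'\neq i}|y_i-y_{i'}|\gtrsim2^{-\ell}$. Lagrange's formula for the leading coefficient then yields a center with $\|T^\sharp_{I_i}\|\gtrsim e^{h\ell}$.

This center is not one of those near $0$, for which \eqref{eq:poisson} at the site $0$ gives $\|T^\sharp_{I_i}\|\lesssim e^{5h\ell/6}$. So it is near $j$. Fix $r<r_1<h$. Writing $I_i=[a,b)$, we get from \eqref{eq:poisson}
\[
|Y_j|\leq\max\{e^{-r_1(j-a)}|Y_a|,\ e^{-r_1(b-j)}|Y_b|\}.
\]
Iteration gives $|Y_j|\leq e^{-r_1(|j|-3\eps N)}$ for $|j|\leq 3N/2$.

Truncate $u$ to $|j|\leq N$ and let $V$ correspond to it under Lemma \ref{lem:dual}. Let $\psi$ solve $\psi-\psi(\cdot+\Phi)=\varphi$ on the frequencies $0<|j|<n$. Then $\|\psi\|_r=o(n)$ by Lemma \ref{lem:good}(b). The function $U=e^{-i\psi}V$ has the required properties, with $\xi-\frac14$ in place of $\xi$.
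\end{proof}

\begin{prop}\label{prop:AR}
Let $r<h$ and $\eps>0$. There is $c'>0$ such that, for all large $n$ in a good sequence and all $e^{it}\in\Sigma$, there are a rotation $R$ and a periodic or antiperiodic $B:\bbR\to\SL(2,\bbR)$ with
\[
\|B\|_r\leq e^{\eps n},\qquad|\deg B|\leq\eps n,\qquad\|B(\cdot+\Phi)^{-1}A_tB-R\|_r\leq e^{-c'n}.
\]
\end{prop}

\begin{proof}
Fix $r<r_1<r_2<h$ and apply Lemma \ref{lem:bloch} with $r_2$ and a much smaller $\eps$. The constants $c,C$ below do not depend on $\eps$. Real and imaginary parts are extended analytically from $\bbR$.

We first claim that $|U|\geq e^{-C\eps N}$ for $2\pi|\Im\theta|\leq r_1$. Some Fourier coefficient of $U$ of index $O(\eps N)$ has size at least $e^{-C\eps N}$. So a truncation of $U$ of order $N'=O(\eps N)$ has maximum at least $e^{-C\eps N}$ on each horizontal line, and differs from $U$ by much less. Interpolation at the points $\theta+j\Phi$, $0\leq j\leq2N'$, costs a factor $e^{o(n)}$ by Lemma \ref{lem:good}. Thus $|U(\theta+j\Phi)|\geq e^{-C\eps N}$ for one such $j$. Since $A_t$ is bounded, the approximate invariance of $U$ carries this bound back to $\theta$.

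The function $d=\det(\Re U,\Im U)$ is invariant under translation by $\Phi$ up to $e^{-cN}$. By Lemma \ref{lem:good}(a), after decreasing $c$ we have $\|d-d_0\|_r\leq e^{-cN}$, where $d_0$ is the mean. If $|d_0|\geq e^{-cN/4}$, take $B=|d|^{-1/2}(\Re U,\pm\Im U)$.

Otherwise $d$ is exponentially small on $\bbR$, so the coordinates $f,g$ of $U$ have nearly equal moduli. With $\phi=\bar g/f$, we get $\bar U=\phi U$ and then $\phi(\cdot+\Phi)=e(2\xi)\phi$, both up to $e^{-cN}$ with a smaller $c$. Averaging the logarithm gives $\|2\xi-j\Phi\|_\bbT\leq e^{-cN}$, where $j$ is the winding number of $\phi$. Here $|j|\leq C\eps N$, because by the claim $f$ and $g$ wind like their truncations of order $O(\eps N)$.

Consequently the real or the imaginary part $V$ of $e(j\theta/2)U$ satisfies the estimates of Lemma \ref{lem:bloch} with multiplier $\pm1$. So it also satisfies the claim. We now use \cite[Theorem 2.6]{AJ10}: a periodic holomorphic vector with $K^{-1}\leq|V|\leq K$ on a strip is the first column of a periodic holomorphic $\SL(2,\bbC)$-valued map of norm $O(K^4)$ there. If $V$ is antiperiodic, apply this to $e(\theta/2)V$ and multiply the second column by $e(\theta/2)$. Replace the second column by its real part. The resulting matrix conjugates $A_t$ to
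\[
\pm\begin{bmatrix}1&O(e^{C\eps N})\\0&1\end{bmatrix}+O(e^{-cN}).
\]
A further conjugation by $\diag(e^{cN/4},e^{-cN/4})$ brings this exponentially close to $\pm1$.

In both cases $\|B\|_r\leq e^{CN}$. Truncating the first column of $B$ shows that $|\deg B|\leq CN$.
\end{proof}

\subsection{Reduction to a Dirac operator}\label{sec:normal}

Let $|k|\to\infty$ along a sequence of labels, let $e^{it}$ be an endpoint of $G_k$, and write $w=w_k$. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(D)] For every integer $K\geq1$ the sequence $K|k|$ is good. We put $n=|k|$.
\item[(L)] There are denominators $q=O(|k|)$, $q\to\infty$, such that $\delta=2\pi\|q\Phi\|_\bbT$ satisfies $|k|\delta\leq e^{-cq}$. We put $n=q$.
\end{enumerate}
Indeed, if $K|k|$ is not good, then along a subsequence $q<K|k|$ and $q^+\geq|k|e^{cq}$. In case (L) we assume $\lambda_1<1$. We may also assume $2\pi q\Phi\equiv\delta\pmod{2\pi}$, since $\theta\mapsto\frac12-\theta$ preserves $A_t$ and reverses $\Phi$. We regard functions of $x=2\pi q\theta$ as functions of $\theta$.

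In case (L), let $\calF_X(x)$ be the solution matrix of $\delta\Psi'=X\Psi$ from $x$ to $x+\delta$. In case (D), $X$ will be constant, and we put $\calF_X=e^X$, $m=0$, $\gamma=2|\zeta|$ and $\calV_0=\bbC^2$. Given $r$ and $k_0\in\bbZ$, define the algebra norm
\[
\|F\|^*=\|R_{\pi k_0\theta}FR_{-\pi k_0\theta}\|_r.
\]

\begin{prop}\label{prop:normal}
There are $r=h-o(1)$, integers $k_0,m$, a conjugacy $B=B'R_{\pi k_0\theta}$ with $\|B'\|_r\lesssim1$, and an $\mathrm{sl}(2,\bbR)$-valued $X$ with $\|X\|^*\leq n^{-2}$, such that
\begin{equation}\label{eq:normal}
\|B(\cdot+\Phi)^{-1}A_tB\mp\calF_X\|^*\leq\eps_*,\qquad w+\eps_*\approx\gamma+\eps_*.
\end{equation}
Here $\log(1/\eps_*)/|k|\to\infty$, and $\gamma$ is the $m$th gap of $X$, which contains $0$. In case {\rm(D)}, $k_0=k+o(n)$ and $\deg B=k$. In case {\rm(L)}, $k_0+mq=k+o(n)$ and $|k_0|\leq q/2$. The $\theta$-derivatives of $B'$ and $X$ have norms $\lesssim1$.
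\end{prop}

\begin{proof}
Fix $r<h$, $\eps$ and $K$. Let $B_0$ be given by Proposition \ref{prop:AR}, and put $k'=k-\deg B_0$. In case (D) let $k_0=k'$. In case (L) write $k'=k_0+mq$ with $|k_0|\leq q/2$, so that $m\delta$ is exponentially small. Comparing rotation numbers shows that $R$ is exponentially close to $\pm R_{\pi k_0\Phi}$. Hence $B_0R_{\pi k_0\theta}$ conjugates $A_t$ to $\pm e^F$ with $\|F\|^*\leq e^{-cn}$.

Let $N_1=K|k|$ in case (D), and $N_1=\pi/\delta$ in case (L). Call a frequency $|j|\leq N_1$ resonant if $j=0$ in case (D), and if $j\in q\bbZ$ in case (L). The nonresonant ones satisfy $\|j\Phi\|_\bbT\gtrsim1$; in case (L) they even satisfy $\|j\Phi\|_\bbT\geq1/(2q)$. Consider the map
\[
(H,X,Z)\mapsto\log\big(e^{H(\cdot+\Phi)}\calF_X\,e^Ze^{-H}\big),
\]
where $H$ has only nonresonant frequencies, $X$ only resonant ones, and $Z$ only frequencies beyond $N_1$. Its derivative at $0$ multiplies the three kinds of Fourier coefficients by $e(j\Phi)-1$, by $(e^{il\delta}-1)/(il\delta)$ for $j=lq$, and by $1$. So the inverse of the derivative has norm $\lesssim1$, while the second derivative is bounded near $0$. By the contraction principle, $F$ has a preimage of norm at most $e^{-cn/2}$.

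Put $B=B_0R_{\pi k_0\theta}e^H$. Decreasing $r$ by a small amount $r'$ gives the bounds on derivatives and $\|Z\|^*\leq e^{-r'(N_1-|k_0|)}$. Now let $\eps,r'\to0$, $r\to h$ and $K\to\infty$ slowly. Finally, apply Lemma \ref{lem:compare} to the conjugates of $A_{t+\eta}$ and to $\calF_{X+\eta J}$. Replace $X$ by $X+\eta_0J$ and enlarge $\eps_*$ by a factor $e^{o(n)}$.
\end{proof}

We let $r\to h$ so slowly that the bounds proved for fixed $r<h$ persist up to $e^{o(n)}$. The error $\eps_*$ is negligible against any quantity of size $e^{-O(|k|)}$.

Let $\psi_1+\psi_2$ solve $\psi-\psi(\cdot+\Phi)=\varphi$ on the frequencies $0<|j|\leq N_1$, where $\psi_1$ carries the nonresonant and $\psi_2$ the resonant ones. Then $\|\psi_1\|_r=o(n)$ by Lemma \ref{lem:good}(b) and the bound on the divisors. Put
\[
\calV=e^{i\psi_2}\calV_0,\qquad \vartheta=\inf_{0\neq\Psi\in\calV}\frac{\|R_{\pi k_0\theta}\Psi\|_{-r}}{\|\Psi\|}.
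\]

\begin{lemma}\label{lem:wronski}
Assume that $\lambda_1<1$, or that $\beta=0$ and $k$ is odd. If $\vartheta\geq e^{-O(|k|)}$, then $\gamma\geq\vartheta^2e^{-o(|k|)}$.
\end{lemma}

\begin{proof}
For $\Psi\in\calV$ put $V=e^{i\psi_1}e(\nu\theta/2)B\Psi$, with $\nu\in\{0,1\}$ chosen to make $V$ periodic. By \eqref{eq:easy}, Duhamel's formula and \eqref{eq:normal}, $V$ solves $\varrho\,e(\xi)V(\cdot+\Phi)=TV$ with $\xi=\pm\frac14-\nu\Phi/2$, up to a relative $L^2$ error $\lesssim\gamma+\eps_*$. Lemma \ref{lem:dual} gives a two-dimensional space of sequences with
\[
\|(W^\sharp_\xi-z)u\|\leq\eta\|u\|,\qquad\|u\|_{-r}\gtrsim\vartheta\|u\|,\qquad\eta\lesssim\gamma+\eps_*.
\]
We may assume $\eta\leq1$. Summing $\mathfrak j(Y_{j+1})-\mathfrak j(Y_j)$ over $j\geq0$ gives $|\mathfrak j(Y_0)|\leq C\eta\|u\|^2$. As $\mathfrak j$ is nondegenerate, the map $u\mapsto Y_0$ has determinant $O(\eta)$ on this space. So $|Y_0|\leq C\sqrt\eta$ for some unit vector $u$.

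We have $\prod_{a\leq j<b}|\varrho_j^\sharp|\geq c_\eps e^{-\eps(|a|+|b|)}$. For $\lambda_1<1$ this follows from unique ergodicity. For $\lambda_1=1$ we have $\nu=1$ and $|\varrho^\sharp_j|=|2\sin\pi(2j-1)\Phi|$, and it follows from Lemma \ref{lem:good} for the frequency $2\Phi$. Now \eqref{eq:transfer} and \eqref{eq:growth} give
\[
|u_j|\leq\min\{1,\ C_\eps\sqrt\eta\,e^{(h+\eps)|j|}\}
\]
for every $\eps>0$. Hence $\vartheta\lesssim\eta^{1/2-o(1)}$.
\end{proof}

In case (D) we have $\gamma=2|\zeta|\leq2e^{-r|k_0|}$ and $\vartheta\geq ce^{-r|k_0|/2}$. Under the hypothesis of Lemma \ref{lem:wronski}, therefore,
\begin{equation}\label{eq:caseD}
w=e^{-(h+o(1))|k|}\qquad\text{in case (D)}.
\end{equation}
This proves Theorem \ref{thm:rim}, and Theorem \ref{thm:main} for $\beta=0$. The next three subsections concern case (L).

\subsection{The shape of the Dirac operator}

Put $\mu=e^{-rq}$ and $\alpha=e^{-r|k_0|}$. The bound on $\|X\|^*$ gives
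\begin{equation}\label{eq:modes}
|\tau_l|,\ |(\det X)_l|\leq\mu^{|l|},\qquad|\zeta_l|\leq e^{-r|k_0+lq|},\qquad\|X_l\|\leq2\mu^{|l|}/\alpha\quad(l\neq0).
\end{equation}
Define $s=|(\det X)_1|^{1/2}$ and $\hbar=\delta/s$.

\begin{lemma}\label{lem:shape}
We have $s^2\approx\mu$. Allowing $|k_0|\leq q/2+o(q)$, we can arrange that one of the following holds.
\begin{enumerate}
\item[(i)] $m=0$ and $\gamma\gtrsim\alpha$.
\item[(ii)] $|k|\geq q-|k_0|-o(q)$, and there is a constant $P\in\SL(2,\bbR)$ with
\[
\|P\|^2\lesssim1+\frac{\alpha}{s+|m|\delta}\lesssim\frac\alpha s,\qquad P^{-1}XP=\frac{m\delta}2J+O(s).
\]
The modes $|l|\geq2$ of $P^{-1}XP$ contribute $o(s)$ in $C^1$. If $|m|\hbar\to\infty$, then $P^{-1}X_0P\in\bbR J$.
\end{enumerate}
Moreover, if $|k_0|/q$ has a positive limit, then $|\zeta_0|\approx\alpha$.
\end{lemma}

\begin{proof}
Let $T^{(q)},A^{(q)}$ be the $q$-step products. The top coefficient of the trigonometric polynomial $p_0^{-q}\tr T^{(q)}$, at frequency $q$, has modulus $(1+o(1))e^{-hq}$. The Birkhoff sum $\sum_{0\leq j<q}\log(p/p_0)(\theta+j\Phi)$ has $\|\cdot\|_h$-norm $O(q^2\delta+qe^{-a_1q})$, which is exponentially small. By \eqref{eq:normal},
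\[
\|\tr A^{(q)}\mp\tr e^{qX}\|_r\lesssim\delta+\eps_*,\qquad \tr e^{qX}=2\cos\big(q\sqrt{\det X}\big).
\]
So the coefficient of $e^{ix}$ in $\tr e^{qX}$ has size $\approx\mu$. It is also $O(q^2(s^2+\mu^2))$. Thus $s^2\approx\mu$.

Assume that $|k_0|/q$ converges. If the limit is less than $1/2$, then $\sup\|X-X_0\|=o(s)$ by \eqref{eq:modes}. If it is positive, then $\tau_0$ is exponentially small by \eqref{eq:easy}. Expanding $\tau^2-|\zeta|^2$ then gives $s^2=(1+o(1))|\zeta_0\zeta_{l_0}|$ with $l_0=-\sgn k_0$. This proves the last assertion.

If the limit is $1/2$, we may assume $|\zeta_{l_0}|\leq|\zeta_0|$. Otherwise change variables by $R_{l_0x/2}$. This exchanges the two coefficients, replaces $(k_0,m)$ by $(k_0+l_0q,m-l_0)$, shifts $\tau$ by $-l_0\delta/2$, and preserves $\gamma$ and $\vartheta$. In all cases, therefore, $\sup\|X-X_0\|=O(s)$.

Suppose $m=0$. If $|\zeta_0|\geq4\sup\|X-X_0\|$, then \eqref{eq:angle} has an invariant sector whenever $|\tau_0+\eta|\leq|\zeta_0|/2$, so $\gamma\geq|\zeta_0|$. Also $s^2\leq C|\zeta_0|\mu/\alpha$ by \eqref{eq:easy} and \eqref{eq:modes}, which gives (i). Otherwise $X=O(s)$ and $s\leq C\mu/\alpha$. Then $|k_0|=q/2+o(q)$, and (ii) holds with $P=1$.

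Suppose $m\neq0$. After a constant rotation, $X_0=\left[\begin{smallmatrix}0&-u\\v&0\end{smallmatrix}\right]$ with $|u|\geq|v|$ and $|u|-|v|\leq2|\zeta_0|$. Put $s_1=\max\{|uv|^{1/2},s\}$. If $|u|>s_1$, conjugate by the diagonal matrix that divides the upper right entry by $|u|/s_1$. This gives $P$ with $\|P\|^2\leq1+2\alpha/s_1$.

The first Fourier coefficient of $\det X$ shows that the lower left entry $c_1$ of $X_1$ satisfies $|uc_1|\leq Cs^2+C|v|s$. So this entry is still $O(s)$ after the conjugation. The modes $|l|\geq2$ become $\lesssim\mu^{|l|}/s$. Hence $P^{-1}XP=P^{-1}X_0P+O(s)$.

If $s_1/s\to\infty$, then $P^{-1}X_0P$ is either $\pm s_1J$ or symmetric with eigenvalues $\pm s_1$. The latter would force $m=0$. In the former case \eqref{eq:easy} gives $\pm s_1=m\delta/2+O(s)$. If $s_1=O(s)$, then $m\delta=O(s)$ by \eqref{eq:easy}. This proves (ii).
\end{proof}

\subsection{Lower bounds}

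In the next three lemmas we assume alternative (ii). Each $\Psi\in\calV$ satisfies
\begin{equation}\label{eq:gauged}
\delta\Psi'=(X+i\chi)\Psi+E,\qquad\|E\|\leq\gamma\|\Psi\|,\qquad \chi=\delta\psi_2',\quad|\chi_l|\leq C(\mu e^{-a_1q})^{|l|}.
\end{equation}
Its Fourier indices lie in $\bbZ+m/2$. If $\gamma\|P\|^2\geq s$, then $\gamma\gtrsim\mu/\alpha\gtrsim\max\{\mu,e^{-h|k|}\}$, which implies the conclusions of the next two lemmas. So in their proofs we assume $\gamma\|P\|^2<s$.

Then $\tilde\Psi=P^{-1}\Psi$ satisfies $\|(\delta\partial_x-\frac{m\delta}2J)\tilde\Psi\|\leq Cs\|\tilde\Psi\|$. By Parseval, all but a small fixed fraction of $\|\tilde\Psi\|^2$ is carried by the coefficients
\begin{equation}\label{eq:mass}
\tilde f_j\ \text{ with }|j-m/2|\leq C/\hbar,\qquad \tilde g_j\ \text{ with }|j+m/2|\leq C/\hbar.
\end{equation}

\begin{lemma}\label{lem:pert}
If $(|m|+1)\hbar\to\infty$, then $\gamma\geq e^{-(h+o(1))|k|}$.
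\end{lemma}

\begin{proof}
In the coordinates $(f,g)$, the diagonal entries of $P$ have modulus at least $\|P\|/2$. If $m\neq0$, the two windows in \eqref{eq:mass} are disjoint. If $m=0$, then $P=1$. Either way, a fixed fraction of $\|\Psi\|^2$ is carried by $f_j$ in the first window or by $g_j$ in the second. In $R_{\pi k_0\theta}\Psi$ these coefficients sit at the frequencies $jq\pm k_0/2$, of modulus $|k|/2+o(|k|)$. So $\vartheta\geq e^{-h|k|/2-o(|k|)}$, and Lemma \ref{lem:wronski} applies.
\end{proof}

\begin{lemma}\label{lem:center}
Let $|m|\to\infty$ and $|m|\hbar\geq c$. Suppose that $k_0=o(q)$ or that $|m|\hbar=O(1)$. Then $\gamma\geq\Theta^{-|m|-C/\hbar}e^{-o(|k|)}$, where $\Theta=q^3m^2\hbar^2$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:gauged} gives
\begin{gather*}
\delta^2\Psi''=\Gamma\Psi+(X+i\chi)E+\delta E',\\
\Gamma=-\det X+2i\chi X-\chi^2+\delta X'+i\delta\chi'.
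\end{gather*}
Under either hypothesis, $\delta X'=o(s^2)$ and $\Theta\mu/\alpha\leq e^{-cq}$. Thus $\Gamma_0=O(m^2\delta^2)$, and $\Gamma_{\pm1}$ is a scalar of modulus $s^2$ up to $o(s^2)$. For $|l|\geq2$ we have $\|\Gamma_l\|\leq Cl^2\mu^{|l|}/\alpha$.

Let $\|\Psi\|=1$, and let $\mathfrak m=\max_j|\Psi_j|\Theta^{-|j|}$ be attained at $j_*$. By \eqref{eq:mass},
\[
\mathfrak m\geq\Theta^{-|m|/2-C/\hbar}e^{-Cq}/|m|.
\]
Since $|\Psi_{j_*}|\leq1$, it follows that $|j_*|\leq Cq|m|$, so $\delta^2j_*^2=o(\Theta s^2)$.

Suppose $j_*>1$, and take the Fourier coefficient of the second-order equation at $j_*-1$. The term $\Gamma_{-1}\Psi_{j_*}$ has norm $(1+o(1))s^2\mathfrak m\Theta^{j_*}$. By maximality, the other terms involving $\Psi$ add up to $o(s^2\mathfrak m\Theta^{j_*})$. Hence $\gamma\geq cs^2\mathfrak m$, which suffices because $q=o(|k|)$. The case $j_*<-1$ is the same. If instead $|j_*|\leq1$ for every $\Psi\in\calV$, then $\vartheta\geq\mu^2\inf\mathfrak m$, and Lemma \ref{lem:wronski} applies.
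\end{proof}

\begin{lemma}\label{lem:landau}
If $(|m|+1)\hbar=O(1)$, then along a subsequence $\gamma\gtrsim\delta s/\alpha$ or $\gamma\geq e^{-o(|k|)}$.
\end{lemma}

\begin{proof}
If $\gamma\|P\|^2\geq c\delta$, the first bound holds. So assume $\gamma\|P\|^2=o(\delta)$. The matrix $M=P^{-1}XP/s$ converges in $C^1$, along a subsequence, to a trigonometric polynomial of degree one. After a translation, $\det M=d-v(x)$, where $d$ is a bounded constant, $v\geq0$, $v(0)=0$, and $v\to2-2\cos x$ in $C^2$. For unit vectors $\Psi\in P^{-1}\calV_0$ and $\Pi=M\Psi$,
\begin{equation}\label{eq:system}
\hbar\Psi'=\Pi+E,\qquad\hbar\Pi'=(v-d)\Psi+\hbar M'\Psi+ME,\qquad\|E\|=o(\hbar).
\end{equation}
We distinguish three cases. The first and the third lead to contradictions.

\smallskip
\emph{Case 1: $\hbar$ has a positive limit.} In the limit, $\hbar\Psi'=M\Psi$ has two independent solutions, both periodic or both antiperiodic. Their Fourier coefficients obey
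\[
(i\hbar j-M_0)\Psi_j=M_1\Psi_{j-1}+M_{-1}\Psi_{j+1}.
\]
Since $\det M=d-2+2\cos x$, the matrices $M_{\pm1}$ are nilpotent of rank one. Fix $j$. Self-adjointness gives $\langle JM_1\Psi_j,\Psi^\circ_{j+1}\rangle=0$ for all solutions $\Psi,\Psi^\circ$ such that $M_{-1}\Psi_{j+1}=0$. Moreover $(JM_1)^*=JM_{-1}$.

Take a nonzero solution with $M_{-1}\Psi_{j+1}=0$. Then either $M_1\Psi_j=0$, or $M_{-1}\Psi^\circ_{j+1}=0$ for all solutions $\Psi^\circ$. Either way some nonzero solution has $M_1\Psi_j=M_{-1}\Psi_{j+1}=0$. Its two one-sided truncations are solutions too, so some nonzero solution has a first or a last Fourier coefficient. By $\hbar^2\Psi''=(-\det M+\hbar M')\Psi$, this coefficient is annihilated by $-1+i\hbar M_1$ or by $-1-i\hbar M_{-1}$. Both are invertible, a contradiction.

\smallskip
\emph{Case 2: $\hbar\to0$ and $d>1$.} For constant $M$, the angle gained per unit length is $\pm\hbar^{-1}(\det M)_+^{1/2}$, up to a bounded total error. Compare $M$ with step functions perturbed by $\pm\eps J$. The set $\{\det M>0\}$ is connected, so the sign is constant on it, and
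\[
\pi|m|\hbar=\int_0^{2\pi}(d-v)_+^{1/2}\,dx+o(1)\geq c.
\]
Lemma \ref{lem:center} applies with $\Theta=O(q^3)$ and gives $\gamma\geq e^{-O(|m|\log q)-o(|k|)}=e^{-o(|k|)}$.

\smallskip
\emph{Case 3: $\hbar\to0$ and $d\leq1$.} Integrating $(\varpi\Re\langle\Pi,\Psi\rangle)'$ for a weight $\varpi\geq0$ gives
\begin{equation}\label{eq:energy}
\Big|\int\varpi\big(|\Pi|^2+(v-d)|\Psi|^2\big)\Big|\leq C\hbar\int\big(|\varpi'||\Pi||\Psi|+\varpi|\Psi|^2\big)+o(\hbar)\|\varpi\Psi\|.
\end{equation}
With $\varpi=1$ we get $\int|\Pi|^2+v|\Psi|^2=d+O(\hbar)$, so $d\geq-C\hbar$. With $\varpi$ supported near $\pi$ we see that the mass of $\Psi$ near $\pi$ tends to zero.

By \eqref{eq:system}, the Wronskian of an orthonormal basis is constant up to $o(1)$. It is therefore $o(1)$ everywhere. Put $d_1=|d|+\hbar$. The Hermitian form $|M(0)y|^2+d_1|y|^2$ has determinant $O(d_1)$, so its pullback under $\Psi\mapsto\Psi(0)$ has determinant $o(d_1)$. Hence some unit vector $\Psi$ satisfies
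\begin{equation}\label{eq:small}
|\Pi(0)|^2+d_1|\Psi(0)|^2=o(\sqrt{d_1}).
\end{equation}

Suppose $d=O(\hbar)$. On $|x|\leq K\sqrt\hbar$, the function $\mathcal N=|\Pi|^2+\hbar|\Psi|^2$ obeys
\[
|(\sqrt{\mathcal N})'|\leq C_K\sqrt{\mathcal N/\hbar}+C|E|/\hbar.
\]
Gronwall's inequality and \eqref{eq:small} give $\mathcal N=o(\sqrt\hbar)$ there. So this interval carries mass $o(1)$ for every $K$, contradicting $\int v|\Psi|^2=O(\hbar)$.

Suppose $d/\hbar\to\infty$, and now put $\mathcal N=|\Pi|^2+(d-v)|\Psi|^2$. Then
\begin{equation}\label{eq:N}
\mathcal N'=-v'|\Psi|^2+2\Re\langle\Pi,M'\Psi\rangle+\frac2\hbar\Re\big(\langle\Pi,ME\rangle+(d-v)\langle\Psi,E\rangle\big).
\end{equation}
The interval $\{v\leq(1-\eps)d\}$ has length $O(\sqrt d)$, and on it
\[
|(\sqrt{\mathcal N})'|\leq C_\eps\sqrt{\mathcal N/d}+C|E|/\hbar.
\]
As before, $\mathcal N=o(\sqrt d)$ there, and the interval carries mass $o(1)$. Thus $\int(d-v)_+|\Psi|^2=o(d)$. Then \eqref{eq:energy} with $\varpi=1$ and with $\varpi=v$ gives
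\[
\int|\Pi|^2+|v-d||\Psi|^2=o(d),\qquad\int v|\Pi|^2+v^2|\Psi|^2=O(d^2).
\]
Multiply \eqref{eq:N} by $\sin x$ and integrate. Since $|\sin x|\leq C\sqrt v$, these bounds give $\int v'\sin x\,|\Psi|^2=o(d)$. But $v'\sin x\geq cv$ on $\{v\leq3\}$, and $v'\sin x\geq-C|v-d|$ elsewhere. So the same integral is at least $cd-o(d)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:lower}
If $\beta<\infty$, then $w\geq e^{-(\max\{h,2\beta\}+o(1))|k|}$ in case {\rm(L)}.
\end{prop}

\begin{proof}
It suffices to prove this for $\gamma$ along a subsequence of any given sequence. In alternative (i) of Lemma \ref{lem:shape} we have $\alpha\approx e^{-h|k|}$. In alternative (ii), Lemmas \ref{lem:pert} and \ref{lem:landau} leave only the case $\gamma\gtrsim\delta s/\alpha$ with $\delta=O(s)$. There $\mu\gtrsim\delta^2$ and $\delta\gtrsim e^{-\beta q}$, so
\[
\delta s/\alpha\approx\delta\mu^{1/2-|k_0|/q}\gtrsim\delta^{2(1-|k_0|/q)}\gtrsim e^{-2\beta(q-|k_0|)}\gtrsim e^{-2\beta|k|}.\qedhere
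\]
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{prop:upper}
If $h>2\beta$, then $w\leq e^{-(h-2\beta-o(1))|k|}$ in case {\rm(L)}.
\end{prop}

\begin{proof}
Put $\kappa=\mu/\delta^2\lesssim e^{-(h-2\beta)q}$. If $m=0$, then $\gamma\lesssim\alpha$ by \eqref{eq:easy}. Let $m\neq0$ and $k_0\geq0$; for $k_0<0$, reverse the sign of $\nu$ below.

Along a subsequence, either $\alpha\leq\delta e^{-cq}$ or $\alpha\gtrsim\delta$. In the first case put $\tilde X=X$ and define $\nu$ by $\kappa^\nu=\alpha/\delta$, so that $c\leq\nu\leq1/2+o(1)$. In the second case put $\tilde X=P^{-1}XP$ and $\nu=0$. Then $\|P\|^2\lesssim\alpha/\delta$ and $\tilde\zeta_0=0$. In both cases, \eqref{eq:easy}, \eqref{eq:modes} and Lemma \ref{lem:shape} give
\[
\tilde X=\tfrac{m\delta}2J+o(\delta),\qquad|\tilde\tau_l|\lesssim\delta\kappa^{|l|}\ \ (l\neq0),\qquad|\tilde\zeta_l|\lesssim\delta\kappa^{|l+\nu|},
\]
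uniformly in $l$.

Write the Dirac operator of $\tilde X$ as $\mathcal D_0+Z$, with $\mathcal D_0=J^{-1}\delta\partial_x-m\delta/2$. The kernel of $\mathcal D_0$ is spanned by the modes $f_{m/2}$ and $g_{-m/2}$, and its other eigenvalues have modulus at least $\delta$. Assign the position $j+\nu/2$ to $f_j$ and $j-\nu/2$ to $g_j$. Fix $\eps>0$. The row sums of $|Z|$, weighted by $\kappa^{-(1-\eps)\,\mathrm{distance}}$, are $o(\delta)$.

Take the Schur complement onto the kernel and expand it in a Neumann series in $Z$. For $|\eta|\leq\delta/2$, the resulting Hermitian $2\times2$ matrix has equal diagonal entries $\mathsf a(\eta)$ by the symmetry $(f,g)\mapsto(\bar g,\bar f)$, and $\mathsf a'=o(1)$. Its off-diagonal entry satisfies $|\mathsf b(\eta)|\leq\delta\kappa^{(1-\eps)|m+\nu|}$. Both gap edges are $o(\delta)$ and solve $|\eta-\mathsf a(\eta)|=|\mathsf b(\eta)|$. So the $m$th gap of $\tilde X$ is at most $3\delta\kappa^{(1-\eps)|m+\nu|}$.

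In the first case, use $\delta\kappa^\nu=\alpha\leq\kappa^{k_0/q}$ if $m>0$, and $\delta\kappa^{1-\nu}=\mu/\alpha\leq\kappa^{1-k_0/q}$ if $m<0$. In the second case, undoing $P$ gives $\gamma\lesssim\alpha\kappa^{(1-\eps)|m|}$, and again $\alpha\leq\kappa^{k_0/q}$. In all cases $\gamma\lesssim\kappa^{(1-\eps)|m+k_0/q|}$, and $\eps$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:narrow}
If $m=1$ and $|k_0|/q$ has a limit in $(0,1/2)$, then $\gamma=O(\delta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shape} and \eqref{eq:modes}, $X-X_0=o(|\zeta_0|)$ in $C^3$. By \eqref{eq:easy} we may assume $|\zeta_0|\geq\delta$. Shifting $\omega$ by the periodic function $\frac12\arg\zeta-\frac\pi4$ turns \eqref{eq:angle} into
\[
\delta\omega'=(u+\eta+2|\zeta|)\cos^2\omega+(u+\eta)\sin^2\omega,\qquad u',u''=o(|\zeta_0|).
\]
At $\eta=\eta^-$ the mean rotation is positive, so $\max u+\eta^-\geq0$.

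Now take $\eta=\eta^+$. The first coefficient is everywhere at least $|\zeta_0|$, so $\omega$ never crosses $\pi\bbZ$ downwards. Within distance $\min\{1,(\gamma/|\zeta_0|)^{1/2}\}$ of the maximum point of $u$, the two coefficients are at least $\gamma/2+|\zeta_0|$ and $\gamma/2$. Across this interval $\omega$ gains at least $\gamma/\delta-\pi$. Its mean gain per period is $\pi$, so $\gamma\leq C\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:caseD} and Propositions \ref{prop:lower} and \ref{prop:upper}, the upper limit is at most $\max\{h,2\beta\}$ and the lower limit is at least $\max\{h-2\beta,0\}$. For $\beta=\infty$ both statements are trivial. For $\beta=0$ they finish the proof.

Let $\beta>0$. Choose denominators with $q^{-1}\log(1/\delta)\to\beta$, and fix a small $\eps>0$. Each of the following sequences of labels is of type (L).

For $k=\lfloor q/4\rfloor$ we have $m=0$. So $w\lesssim e^{-h|k|}$ by \eqref{eq:easy}, and the upper limit is at least $h$.

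For $k=\lceil(\frac12+\eps)q\rceil$, Lemma \ref{lem:narrow} gives $w\lesssim\delta+\eps_*$. So the upper limit is at least $\beta/(\frac12+\eps)$.

For $k=mq$ with $m=\lceil e^{\eps q}\max\{1,e^{-hq/2}/\delta\}\rceil$, we have $k_0=o(q)$ and $m\hbar\to\infty$. Lemma \ref{lem:center} applies with $\Theta\approx e^{2\eps q}\max\{\delta^2/\mu,1\}$. So the lower limit is at most $\max\{h-2\beta,0\}+2\eps$.

Letting $\eps\to0$ proves \eqref{eq:main}.\qed

\subsection{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

For $\lambda_1\geq\lambda_2$ the Lyapunov exponent vanishes on $\Sigma$. By the Thouless formula \cite{OPUC}, the logarithmic potential of the density of states measure $d\rho$ is constant on its support $\Sigma$. By the continuity principle \cite{Ransford}, it is continuous on $\bbC$, and it differs from the Green function by a constant.

(a) By Dini's theorem, the potentials with kernel $\log\max\{|z-z'|,\eps\}$ converge uniformly on $\Sigma$ as $\eps\to0$. Hence an arc $I$ has measure $o(1/\log(1/|I|))$, uniformly as $|I|\to0$. Suppose that $w_k\leq Ce^{-c|k|}$ for all $k$. By \cite[Theorem 2.2(d)]{CFO}, $\Sigma$ has Lebesgue measure zero. Removing the gaps with $|k|\leq n$ therefore leaves $O(n)$ arcs that cover $\Sigma$ and have length at most $Ce^{-cn}$. Their total measure under $d\rho$ is $o(1)$, which is impossible.

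(b) The Green function is at least $\log^+|z|$. Harnack's inequality in a disk of radius comparable to $w_k$ about the midpoint of $G_k$ gives $H_k\geq cw_k$. Keep $\lambda_1$ fixed and choose $\lambda_2<\lambda_1$ with $h=2\beta+\eps$. For these couplings, Theorem \ref{thm:main} or \ref{thm:rim} gives $H_k\geq e^{-(2\beta+\eps+o(1))|k|}$. By the monotonicity principle of Borgnia--Faust--Li \cite[Section 4]{BFL}, which adapts \cite{BF}, the height of a gap with a given label does not decrease as the smaller coupling increases to the larger one. So the bound persists at $\lambda_2=\lambda_1$. Let $\eps\to0$.\qed

\end{document}
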